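\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{thmw}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\EE}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\h}{\mathcal H}
\newcommand{\uh}{\underline{\mathcal H}}
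\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\p}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\s}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\infl}{\rightarrowtail}
\newcommand{\defl}{\twoheadrightarrow}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Hearts of twin cotorsion pairs as torsion classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu showed that the heart of a twin cotorsion pair $(\s,\T),(\U,\V)$ on an exact category is semi-abelian, and Liu, Yang and Zhou improved this to quasi-abelian. We identify the heart with the torsion class generated by $\s$ in an explicit abelian category of finitely presented functors on $\U$. Conversely, every skeletally small quasi-abelian category is a heart on a Frobenius category. In Liu's Krull--Schmidt setting our description gives strictly more than quasi-abelianness: the heart is a torsion class in an abelian category with semilocal endomorphism rings, and this fails for some Hom-finite quasi-abelian categories. The property characterises the hearts on categories whose stable endomorphism rings are semilocal. We also characterise the hearts with finitely many indecomposables over finite-dimensional algebras, and compute the localisation of every integral heart at its regular morphisms.
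\end{abstract}

\keywords{twin cotorsion pair, heart, torsion class, quasi-abelian category, semilocal ring, localisation}

\maketitle
\tableofcontents

\section{Introduction}

Cotorsion pairs go back to Salce \cite{Sa}. On a triangulated category, Nakaoka attached an abelian heart to each cotorsion pair \cite{N1} and a semi-abelian heart to each twin cotorsion pair \cite{N2}. Liu \cite{L} proved both results for Krull--Schmidt exact categories with enough projectives and injectives, and Liu and Nakaoka \cite{LN} extended them to extriangulated categories. Sufficient conditions for the heart to be quasi-abelian (also called almost abelian) were given in \cite{L,Sh,HS}. The strongest general result so far is that of Liu, Yang and Zhou \cite{LYZ}: the heart is always quasi-abelian. A criterion for it to be integral was found by Liu and Zhou \cite{LZ}.

This paper describes the heart explicitly and uses the description to study which categories occur as hearts. Let $(\s,\T),(\U,\V)$ be a twin cotorsion pair on an extriangulated category $\B$, for instance an exact category. Write $\uh$ for its heart and $\W=\T\cap\U$. We call a conflation $U''\infl U'\defl U$ in $\U$ a \emph{cover} if all morphisms from $U''$ to objects of $\W$ extend to $U'$. Let $\A$ be the category of contravariant functors on $\U$ which are left exact on covers and which have a presentation
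$$\Hom_\U(-,U_1)\to\Hom_\U(-,U_0)\to F\to0$$
induced by a deflation $U_1\defl U_0$ of $\B$. The following is proved in Section 3, with no assumption on projectives, injectives or idempotents.

\begin{thmw}
The category $\A$ is abelian, and $\uh$ is equivalent to a torsion class in $\A$. This class consists of the functors generated by an element over an object of $\s$. The torsion-free class consists of the functors vanishing on $\s$.
\end{thmw}

For a single cotorsion pair on a triangulated category this is a theorem of Ogawa \cite{O}, from whom we take the use of defects and left exact functors. Torsion classes are quasi-abelian, so the result of \cite{LYZ} follows. In the other direction, \cite{LYZ} and \cite{R,BV} together make $\uh$ a torsion class in some abelian category. The gain here is that $\A$ is a full subcategory of $\mod\U$, and so inherits finiteness properties from $\B$.

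For arbitrary $\B$, nothing beyond quasi-abelianness can be said. We deduce this in Section 4 from the tilting theory of \cite{HRS,Sc,BV}.

\begin{thmw}
A skeletally small additive category is equivalent to the heart of a twin cotorsion pair if and only if it is quasi-abelian. The ambient category can be taken to be a Frobenius exact category.
\end{thmw}

One may then expect the hearts in the setting of \cite{L} to be exactly the Krull--Schmidt quasi-abelian categories. This is false. Call a category \emph{semilocal} (resp.\ \emph{semiprimary}) if all its endomorphism rings are so, and let $\p$ be the subcategory of projectives of $\B$. If $\B$ is Krull--Schmidt then $\B/\p$ is semilocal, and if $\B$ is Hom-finite over a field then $\B/\p$ is semiprimary. Section 5 and Example \ref{counter} give the next result.

\begin{thmw}
A skeletally small category is equivalent to the heart of a twin cotorsion pair on some $\B$ with $\B/\p$ semilocal (resp.\ semiprimary) if and only if it is equivalent to a torsion class in a semilocal (resp.\ semiprimary) abelian category.

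There is a Hom-finite, Krull--Schmidt, integral and quasi-abelian category which is not the heart of any twin cotorsion pair on a Krull--Schmidt extriangulated category.
\end{thmw}

The obstruction disappears when there are only finitely many indecomposables, as we show in Section 6.

\begin{thmw}
Let $k$ be a field. Every torsion class in $\mod\Lambda$, for a finite-dimensional $k$-algebra $\Lambda$, is the heart of a twin cotorsion pair on $\mod\Gamma$ for a finite-dimensional $k$-algebra $\Gamma$. A Hom-finite Krull--Schmidt $k$-category with finitely many indecomposables is a heart on some such $\mod\Gamma$ if and only if it is quasi-abelian.
\end{thmw}

Thus, for exact categories that are themselves Krull--Schmidt, we obtain a new necessary condition and a complete answer for Hom-finite hearts with finitely many indecomposables. We do not characterise all the hearts on such categories.

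Our last result concerns the localisation $\uh_R$ at the class $R$ of regular morphisms. Following Buan and Marsh \cite{BM}, it was computed for $\T=\U$ in \cite[\S9]{L}; see also \cite{Sh,HS}. In Section 7 we express it as a subquotient of $\A$ whenever $\uh$ is integral, and we prove the following.

\begin{thmw}
If $\U\subseteq\add(\s*\T)$, then $\uh$ is integral and $\uh_R$ is equivalent to the heart of $(\s,\T)$. In particular, if $\U\subseteq\T$ and $\B$ has enough projectives, then $\uh_R\simeq\mod(\Omega\s/\p)$.
\end{thmw}

Integrality for $\U\subseteq\s*\T$ is already in \cite{LZ}. Section 2 fixes notation and states the facts we quote, and Section 8 contains examples.

\section{Preliminaries}

Apart from categories of all modules and ind-completions, categories are skeletally small. Subcategories are full, additive and closed under isomorphisms.

Let $\B$ be an extriangulated category \cite{NP} with extension bifunctor $\EE$. A conflation $X\infl Y\defl Z$ which realises $\delta\in\EE(Z,X)$ is said to have \emph{class} $\delta$. For an exact category, $\EE=\Ext^1_\B$ and the conflations are the short exact sequences. For a triangulated category, $\EE(Z,X)=\Hom(Z,X[1])$. We write $\X*\Y$ for the subcategory of middle terms of conflations $X\infl B\defl Y$ with $X\in\X$ and $Y\in\Y$.

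We need the following facts and their duals. They are, in order, Corollary 3.12, axiom (ET4) and the dual of Proposition 3.15 of \cite{NP}, and \cite[Proposition 1.20]{LN}.

\begin{prop}\label{basic}
Let $X\overset{i}{\infl}Y\overset{p}{\defl}Z$ be a conflation of class $\delta$.
\begin{itemize}
\item[(a)] There is an exact sequence
$$\Hom(-,X)\to\Hom(-,Y)\to\Hom(-,Z)\to\EE(-,X)\to\EE(-,Y)\to\EE(-,Z)$$
whose third map is $u\mapsto u^*\delta$.
\item[(b)] Let $Y\infl Y'\defl C$ have class $\eta$. Then the composite $X\to Y'$ lies in a conflation $X\infl Y'\overset{r}{\defl}Z'$ of some class $\delta'$, and there is a conflation $Z\overset{d}{\infl}Z'\overset{q}{\defl}C$ of class $p_*\eta$. Moreover $d^*\delta'=\delta$, the restriction of $r$ to $Y$ is $dp$, and $qr$ is the given deflation $Y'\defl C$.
\item[(c)] Given a conflation $X\overset{b}{\infl}X'\defl C$, there are conflations $X'\infl Y'\defl Z$, of class $b_*\delta$, and $Y\infl Y'\defl C$.
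\item[(d)] Given any $s:X\to X'$, there are conflations $X'\overset{j}{\infl}Y'\defl Z$, of class $s_*\delta$, and
$$X\xrightarrow{\binom{-s}{i}}X'\oplus Y\xrightarrow{(j\ g)}Y'.$$
\end{itemize}
\end{prop}

By the dual of (d), $(p\ u):Y\oplus Z'\to Z$ is a deflation for every $u:Z'\to Z$.

\begin{defn}[\cite{L,LN}]
A \emph{cotorsion pair} $(\U,\V)$ consists of subcategories closed under summands such that $\EE(\U,\V)=0$ and each $B\in\B$ has conflations $V\infl U\defl B$ and $B\infl V'\defl U'$ with $U,U'\in\U$ and $V,V'\in\V$. Cotorsion pairs $(\s,\T),(\U,\V)$ form a \emph{twin cotorsion pair} when $\s\subseteq\U$. In that case set $\W=\T\cap\U$ and
\begin{align*}
\B^+&=\{X\mid \text{there is } V\infl W\defl X \text{ with } V\in\V,\ W\in\W\},\\
\B^-&=\{X\mid \text{there is } X\infl W\defl S \text{ with } W\in\W,\ S\in\s\}.
\end{align*}
The \emph{heart} is $\uh=\h/\W$, where $\h=\B^+\cap\B^-$. The heart of one cotorsion pair is obtained by taking it twice.
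\end{defn}

Both halves of a cotorsion pair are closed under extensions, and the left half contains $\p$. Hence each $U\in\U$ has a conflation $U\infl W\defl S$ with $W\in\W$ and $S\in\s$. In Sections 3 and 7 the letters $S,T,U,V,W$, with or without decorations, denote objects of $\s,\T,\U,\V,\W$.

An additive category with kernels and cokernels is \emph{quasi-abelian} if cokernels are stable under pull-back and kernels under push-out. It is \emph{integral} if epimorphisms are stable under pull-back and monomorphisms under push-out. For a quasi-abelian category either of these two conditions implies the other \cite[Proposition 6]{R}. A morphism is \emph{regular} if it is monic and epic.

A \emph{torsion pair} $(\E,\F)$ in an abelian category $\C$ is a pair of subcategories with $\Hom(\E,\F)=0$ such that each $C\in\C$ has a subobject $tC\in\E$ with $C/tC\in\F$. Cokernels in the \emph{torsion class} $\E$ are those of $\C$, and the kernel of $f$ in $\E$ is $t(\ker f)$. So epimorphisms of $\E$ are epic in $\C$, and kernel--cokernel pairs of $\E$ are short exact in $\C$.

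\begin{prop}[{\cite[\S4]{R}, \cite[Proposition B.3]{BV}}]\label{rump}
An additive category is quasi-abelian if and only if it is equivalent to a torsion class in an abelian category.
\end{prop}

\section{$\underline{\mathcal H}$ is a torsion class}

Fix a twin cotorsion pair $(\s,\T),(\U,\V)$ on $\B$. Let $\Mod\U$ be the category of contravariant additive functors from $\U$ to abelian groups. For $x\in F(U)$ we write $u^*x=F(u)(x)$, and $\gen{x}$ for the subfunctor generated by $x$. Since $\U$ is additive, every finitely generated subfunctor has this form. The functors $\EE(-,X)$ are always restricted to $\U$.

\begin{defn}
A conflation $U''\overset{i}{\infl}U'\overset{p}{\defl}U$ of class $\eta$ is a \emph{cover} if every $g:U''\to W$ factors through $i$, or equivalently satisfies $g_*\eta=0$. We also call $p$ a cover of $U$.
\end{defn}

Since $\EE(\s,\W)=0$, every conflation $U''\infl U'\defl S$ is a cover.

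\begin{lem}\label{cover}
\begin{itemize}
\item[(a)] If $p$ is a cover of $U$ and $u:U_0\to U$ is a morphism, then there is a cover $p_0$ of $U_0$ such that $up_0$ factors through $p$.
\item[(b)] Composites of covers are covers.
\end{itemize}
\end{lem}

\begin{proof}
(a) If $p$ has class $\eta$, take a conflation of class $u^*\eta$.

(b) Let $U''\infl U'\overset{p}{\defl}U$ and $U_1''\infl U_1'\overset{q}{\defl}U'$ be covers. The dual of Proposition \ref{basic}(b) gives conflations $K\infl U_1'\overset{pq}{\defl}U$ and $U_1''\infl K\defl U''$, so $K\in\U$. Let $g:K\to W$. Its restriction to $U_1''$ extends to some $h:U_1'\to W$. Then $g-h|_K$ factors through a morphism $U''\to W$, which extends to some $h':U'\to W$. Now $h+h'q$ extends $g$.
\end{proof}

\begin{defn}
Let $F\in\Mod\U$. An element $x\in F(U)$ is \emph{effaceable} if $p^*x=0$ for some cover $p$ of $U$, and $F$ is \emph{effaceable} if all its elements are. A \emph{weak isomorphism} is a morphism with effaceable kernel and cokernel. We call $F$ \emph{left exact} if $0\to F(U)\to F(U')\to F(U'')$ is exact for each cover.
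\end{defn}

By Lemma \ref{cover}, the effaceable elements of $F$ form a subfunctor $eF$, and the effaceable functors form a Serre subcategory of $\Mod\U$. If $\eta$ is the class of a cover $p$, then $p^*\eta=0$, so $\gen\eta$ is effaceable.

\begin{lem}\label{lex}
\begin{itemize}
\item[(a)] If $X\in\B^+$, then $\EE(-,X)$ is left exact.
\item[(b)] If $F$ is left exact and $N$ is effaceable, then $\Hom(N,F)=0=\Ext^1(N,F)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Take $V\infl W\defl X$ and a cover $U''\infl U'\defl U$. A morphism $U''\to X$ lifts to $W$ because $\EE(U'',V)=0$, and therefore extends to $U'$. Now apply the dual of Proposition \ref{basic}(a).

(b) We have $eF=0$, which gives the first equality. Let $0\to F\to E\to N\to0$ be exact and $y\in E(U)$. There is a cover $U''\infl U'\overset{p}{\defl}U$ with $p^*y\in F(U')$. This element vanishes on $U''$, so it equals $p^*x$ for some $x\in F(U)$. Then $y-x$ is effaceable. Hence $E=F\oplus eE$ and the sequence splits.
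\end{proof}

\begin{defn}
Let $\M\subseteq\Mod\U$ consist of the functors isomorphic to $\gen\delta\subseteq\EE(-,X)$ for some $X\in\B$ and $\delta\in\EE(U,X)$. Let $\A\subseteq\M$ consist of the left exact ones.
\end{defn}

The next lemma shows that this is the category $\A$ of the introduction.

\begin{lem}\label{M}
If $F\in\M$ is generated by an element of $F(U)$, then $F$ is the cokernel of $\Hom_\U(-,p)$ for some deflation $p:U_0\defl U$ of $\B$. Every such cokernel lies in $\M$. Moreover, $\M$ is closed under finite sums, finitely generated subfunctors, kernels and cokernels in $\Mod\U$. In particular $\M$ is abelian.
\end{lem}

\begin{proof}
We may assume that $F=\gen\delta$, where $\delta$ is the class of $X\infl Y\defl U$. Then $F$ is the cokernel of $\Hom(-,Y)|_\U\to\Hom_\U(-,U)$. Choose $V\infl U_0\defl Y$. Every morphism from $\U$ to $Y$ lifts to $U_0$, so the composite $U_0\defl U$ presents $F$. The converse is Proposition \ref{basic}(a).

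Closure under finite sums and finitely generated subfunctors is clear. Let $\varphi:F'\to F$ be a morphism in $\M$. Its image lies in $\M$ and so is finitely presented. Hence its kernel is finitely generated and lies in $\M$. If $p$ presents $F$ and the image of $\varphi$ is generated by the class of $u:U'\to U$, then the deflation $(p\ u)$ presents the cokernel of $\varphi$.
\end{proof}

The first step in the following proof is the construction $B\mapsto B^+$ of \cite[Definition 3.1]{L}.

\begin{prop}\label{hull}
Let $F\in\M$ be generated by an element of $F(U)$. Then there are conflations
$$X\infl W\defl U_2\ \text{ of class }\delta,\qquad U\infl U_2\defl S$$
with $X\in\B^+$, and a weak isomorphism $F\to\gen\delta$. Moreover $\gen\delta\in\A$.
\end{prop}

\begin{proof}
By Lemma \ref{M} we may assume $F=\gen{\delta_0}$, where $\delta_0$ is the class of a conflation $X_0\infl U_0\defl U$. Choose $V\infl U'\overset{f}{\defl}X_0$, and $U'\infl W'\defl S'$ of class $\eta$. Proposition \ref{basic}(b) gives conflations
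$$V\infl W'\defl X,\qquad X_0\overset{b}{\infl}X\defl S',$$
the second of class $f_*\eta$. In particular $X\in\B^+$. The kernel of $b_*:\EE(-,X_0)\to\EE(-,X)$ is $\gen{f_*\eta}$. It is effaceable, being a quotient of $\gen\eta$. So, with $\delta_1=b_*\delta_0$, the surjection $\gen{\delta_0}\to\gen{\delta_1}$ is a weak isomorphism.

By Proposition \ref{basic}(c), $\delta_1$ is the class of a conflation $X\infl U_1\defl U$ whose middle term lies in $\U*\s\subseteq\U$. Choose $U_1\infl W\defl S$. Proposition \ref{basic}(b) gives
$$X\infl W\overset{r}{\defl}U_2\ \text{ of class }\delta,\qquad U\overset{d}{\infl}U_2\overset{q}{\defl}S$$
with $d^*\delta=\delta_1$, where $qr$ is a cover of $S$. The second conflation shows that $U_2$ does lie in $\U$. By Lemma \ref{cover}(a) there are a cover $p$ of $U_2$ and a morphism $h$ with $qp=qrh$. Then $p=rh+dh'$ for some $h'$, and so $p^*\delta=h'^*\delta_1$. Thus $\gen\delta/\gen{\delta_1}$ is effaceable, and $F\to\gen{\delta_1}\subseteq\gen\delta$ is a weak isomorphism.

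Finally, $\gen\delta$ is the kernel of $\EE(-,X)\to\EE(-,W)$. Both functors are left exact by Lemma \ref{lex}(a), hence so is $\gen\delta$.
\end{proof}

\begin{cor}\label{abelian}
The category $\A$ is abelian. The inclusion $\A\subseteq\M$ has an exact left adjoint $a$, and the units $F\to aF$ are weak isomorphisms.
\end{cor}

\begin{proof}
Let $\N$ be the Serre subcategory of effaceable objects of $\M$. By Lemma \ref{lex}(b), $\Hom(-,F)$ inverts weak isomorphisms for each $F\in\A$. So Proposition \ref{hull} provides the left adjoint $a$, and the exact quotient functor $\M\to\M/\N$ (see \cite[Chapter III]{G}) is fully faithful on $\A$. By Proposition \ref{hull} its restriction to $\A$ is also dense. Thus $\A\simeq\M/\N$, and $a$ corresponds to the quotient functor.
\end{proof}

Consequently, kernels in $\A$ are computed in $\Mod\U$, and a morphism of $\A$ is epic exactly when its cokernel in $\Mod\U$ is effaceable. If $F_0$ is a finitely generated subfunctor of $F\in\A$, then $F_0\subseteq aF_0\subseteq F$, and $aF_0=F$ exactly when $F/F_0$ is effaceable.

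\begin{defn}
For $X\in\h$ define $GX\subseteq\EE(-,X)$ by
$$(GX)(U)=\{\xi\in\EE(U,X)\mid g_*\xi=0\text{ for all }g:X\to W\}.$$
Let $\E\subseteq\A$ consist of the functors $F$ generated by an element of $F(S)$ for some $S\in\s$. Let $\F\subseteq\A$ consist of the functors vanishing on $\s$.
\end{defn}

\begin{prop}\label{G}
$G$ induces an equivalence $\uh\simeq\E$. If $F\in\M$ is generated by an element of some $F(S)$, then $aF\in\E$.
\end{prop}

\begin{proof}
Clearly $G$ is an additive functor which vanishes on $\W$. For $X\in\h$, take any conflation $X\overset{w}{\infl}W\overset{q}{\defl}S$, of class $\delta$. Since $\EE(\s,\W)=0$, all morphisms from $X$ to $\W$ factor through $w$. Hence $GX=\ker w_*=\gen\delta$. This is left exact by Lemma \ref{lex}(a), so $GX\in\E$.

Let $Y\in\h$. If $f:X\to Y$ satisfies $Gf=0$, then $f_*\delta=0$, so $f$ factors through $w$. If $\varphi:GX\to GY$ is a morphism, then $\varphi(\delta)\in\EE(S,Y)$ is killed by $q^*$. Hence $\varphi(\delta)=f_*\delta$ for some $f:X\to Y$, and $\varphi=Gf$. So $G$ is fully faithful on $\uh$.

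Now apply Proposition \ref{hull} to $F$ with $U\in\s$. Then $U_2\in\s$, so $X\in\h$ and $aF\cong GX$. This proves the last assertion, and taking $F\in\E$ shows that $G$ is dense.
\end{proof}

\begin{thm}\label{main}
$(\E,\F)$ is a torsion pair in the abelian category $\A$, and $\uh\simeq\E$.
\end{thm}

\begin{proof}
We first show that $\E$ is closed under extensions. Let $0\to F'\to F\to F''\to0$ be exact in $\A$, with $F'$ generated by $x'\in F'(S')$ and $F''$ by $x''\in F''(S'')$. There are a cover $U''\overset{i}{\infl}U'\overset{p}{\defl}S''$ and an element $y\in F(U')$ with image $p^*x''$. Then $i^*y\in F'(U'')$, so $i^*y=s^*x'$ for some $s:U''\to S'$. Proposition \ref{basic}(d) gives conflations
$$S'\overset{j}{\infl}S\defl S'',\qquad U''\xrightarrow{\binom{-s}{i}}S'\oplus U'\xrightarrow{(j\ g)}S.$$
The first shows that $S$ lies in $\s$. The second is a cover, because $i$ is a component of its inflation. The element $(x',y)\in F(S'\oplus U')$ vanishes on $U''$. By left exactness there is $x\in F(S)$ with $j^*x=x'$ and $g^*x=y$. So $\gen x$ contains $F'$ and $y$, and $F/\gen x$ is a subquotient of the effaceable functor $F''/\gen{p^*x''}$. Therefore $F=a\gen x$, which lies in $\E$ by Proposition \ref{G}.

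Next let $F\in\A$ be arbitrary, generated by $x\in F(U)$. Choose $T\infl S\overset{s}{\defl}U$. Every morphism from $\s$ to $U$ factors through $s$, so
\begin{equation}\label{trace}
\gen{s^*x}(S')=F(S')\quad\text{for all }S'\in\s.
\end{equation}
Put $tF=a\gen{s^*x}\subseteq F$. It lies in $\E$. By \eqref{trace} it contains every subobject of $F$ lying in $\E$, and it is zero if and only if $F\in\F$. Form the quotient $F/tF$ in $\A$. The preimage in $F$ of $t(F/tF)$ lies in $\E$ by the first part, so it equals $tF$. Hence $F/tF\in\F$. Since $\Hom(\E,\F)=0$ by definition, $(\E,\F)$ is a torsion pair.
\end{proof}

Parts (a) and (b) below recover the quasi-abelianness of \cite{LYZ} and the abelianness of \cite{N1,L,LN}.

\begin{cor}\label{special}
\begin{itemize}
\item[(a)] $\uh$ is quasi-abelian.
\item[(b)] If $\s=\U$, then $\uh\simeq\A$.
\item[(c)] If $\W\subseteq\V$, then $\A$ is equivalent to the heart of $(\U,\V)$.
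\item[(d)] If $\U\subseteq\T$ and $\B$ has enough projectives, then $\A=\mod(\U/\p)$, and $\E$ consists of the quotients of the functors $\Hom_{\U/\p}(-,S)$.
\end{itemize}
\end{cor}

\begin{proof}
Part (a) follows from Proposition \ref{rump}, and in (b) we have $\F=0$. In (c) every conflation in $\U$ is a cover, just as for the pair $(\U,\V)$ taken twice. So the two categories $\A$ coincide, and (b) applies.

In (d) we have $\W=\U$, so covers split and $\A=\M$. The objects of $\M$ are finitely presented and vanish on $\p$. Conversely, the $\U/\p$-module presented by $u:U_1\to U_0$ is presented over $\U$ by the deflation $(p\ u)$, where $p:P\defl U_0$ and $P\in\p$.
\end{proof}

\section{Every torsion class is a heart}

A quasi-abelian category is the intersection of the hearts of two $t$-structures on its derived category \cite{Sc,BV}. We translate this into twin cotorsion pairs. For the analogous picture with twin torsion pairs in abelian categories, see \cite{T}.

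\begin{lem}\label{frob}
For each abelian category $\C$ there is a Frobenius exact category $\B$ with $\B/\p\simeq D^b(\C)$. The preimage in $\B$ of a twin cotorsion pair on $D^b(\C)$ is a twin cotorsion pair with the same heart.
\end{lem}

\begin{proof}
The ind-completion $\operatorname{Ind}\C$ is a Grothendieck category, and $D^b(\C)\to D^b(\operatorname{Ind}\C)$ is fully faithful \cite[Theorem 15.3.1]{KS}. Choose a bounded below injective resolution for each isomorphism class in $D^b(\C)$. Let $\B$ be the closure of these complexes under isomorphisms, shifts and mapping cones. With the degreewise split sequences, $\B$ is Frobenius, and its stable category is its homotopy category $D^b(\C)$.

Conflations of $\B$ give triangles. Conversely, consider a triangle starting (resp.\ ending) at $B\in\B$. After adding a projective-injective object to its middle term, it is stably isomorphic to a conflation starting (resp.\ ending) at $B$. So cotorsion pairs, and the subcategories $\W$, $\B^+$ and $\B^-$, are compatible with taking preimages. As $\p\subseteq\W$, the hearts agree.
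\end{proof}

Suppose that $\X,\Y$ are subcategories of a triangulated category $\D$, closed under summands, with $\Hom(\X,\Y)=0$ and $\D=\X*\Y$. Rotating triangles shows that $(\X[1],\Y)$ is a cotorsion pair.

\begin{thm}\label{real}
Every torsion class in an abelian category $\C$ is equivalent to the heart of a twin cotorsion pair on a Frobenius category with stable category $D^b(\C)$. Hence the hearts of twin cotorsion pairs are, up to equivalence, exactly the quasi-abelian categories.
\end{thm}

\begin{proof}
Let $(\E,\F)$ be a torsion pair in $\C$. In $\D=D^b(\C)$ put
$$\X=\{X\in\D^{\le0}\mid H^0X\in\E\},\qquad\Y=\{Y\in\D^{\ge0}\mid H^0Y\in\F\}.$$
By \cite[Proposition I.2.1]{HRS}, $\Hom(\X,\Y)=0$ and $\D=\X*\Y$. So
$$(\s,\T)=(\X[1],\Y),\qquad(\U,\V)=(\D^{\le-1},\D^{\ge1})$$
is a twin cotorsion pair on $\D$. Here $\W=0$, and the heart is $\s[-1]\cap\V[1]=\X\cap\D^{\ge0}=\E$. Now apply Lemma \ref{frob}. The last assertion follows from Proposition \ref{rump} and Corollary \ref{special}(a).
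\end{proof}

We can also say which hearts arise under the hypothesis $\U\subseteq\T$ of \cite[\S\S7--8]{L}. Write $\Fac\Q$ for the subcategory of quotients of objects of $\Q$.

\begin{prop}\label{fac}
The hearts of twin cotorsion pairs with $\U\subseteq\T$, on exact categories with enough projectives and injectives, are up to equivalence exactly the categories $\Fac\Q$, where $\Q$ is a contravariantly finite subcategory of projective objects in an abelian category $\C$ with enough projectives.
\end{prop}

\begin{proof}
Such a heart has this form by Corollary \ref{special}(d), and contravariant finiteness is \eqref{trace}.

Conversely, we may assume $\Q=\add\Q$. In $\D=D^b(\C)$ we have $\Hom(Q,X)=\Hom_\C(Q,H^0X)$ for $Q\in\Q$. Thus each $X\in\D$ has a right $\Q$-approximation. Since $\Hom(\Q,\Q[1])=0$, its cone lies in $\Q^\perp=\{Y\mid\Hom(\Q,Y)=0\}$. So $(\s,\T)=(\Q[1],\Q^\perp)$ is a cotorsion pair. The subcategory $\Q'$ of all projectives of $\C$ gives $(\U,\V)$ in the same way, and $\s\subseteq\U\subseteq\T$. By Lemma \ref{frob} and Corollary \ref{special}(d), the heart is $\Fac\Q$ inside $\mod\Q'\simeq\C$.
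\end{proof}

\section{The case where endomorphism rings are semilocal}

A ring is \emph{semilocal} if it is semisimple modulo its Jacobson radical, and \emph{semiprimary} if the radical is moreover nilpotent. Both properties pass to finite products and quotient rings. They also pass from $A/J$ to $A$ when $J$ is a nilpotent ideal.

\begin{lem}\label{ring}
Let $A_0,A_1$ be semilocal (resp.\ semiprimary) rings, $M$ an $(A_0,A_1)$-bimodule and $m\in M$. Then the ring
$$C=\{(a_0,a_1)\in A_0\times A_1\mid a_0m=ma_1\}$$
is semilocal (resp.\ semiprimary).
\end{lem}

\begin{proof}
The ring $C$ is the centraliser in $A=A_0\times A_1$ of the element $\left(\begin{smallmatrix}0&m\\0&0\end{smallmatrix}\right)$ of the overring $\left(\begin{smallmatrix}A_0&M\\0&A_1\end{smallmatrix}\right)$. The centraliser in a semiprimary ring of any subset of an overring is semiprimary \cite{Fi}. For the other case, note that an element of $C$ which is invertible in $A$ is invertible in $C$. A subring of a semilocal ring with this property is semilocal \cite{CD}.
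\end{proof}

The implication (a)$\Rightarrow$(c) below combines Theorem \ref{main} with a functor version of the results of Bj\"ork \cite{Bj} and of Facchini and Herbera \cite{FH} on endomorphism rings of finitely presented modules.

\begin{thm}\label{semilocal}
The following are equivalent for an additive category $\E$.
\begin{itemize}
\item[(a)] $\E$ is equivalent to the heart of a twin cotorsion pair on an extriangulated category $\B$ such that $\B/\p$ is semilocal.
\item[(b)] The same holds with $\B$ a Frobenius exact category.
\item[(c)] $\E$ is equivalent to a torsion class in a semilocal abelian category.
\end{itemize}
This remains true with ``semiprimary'' in place of ``semilocal'', and then the stable category in {\rm(b)} can be taken to be Krull--Schmidt.
\end{thm}

\begin{proof}
(a)$\Rightarrow$(c). By Theorem \ref{main} it is enough to show that $\A$ is semilocal. Each $F\in\A$ vanishes on $\p$. By Lemma \ref{M} it is therefore presented over $\U/\p$ by a morphism $m:U_1\to U_0$. Endomorphisms of $F$ lift to the presentation. So $\End F$ is a quotient of the ring in Lemma \ref{ring}, with $A_i=\End_{\B/\p}(U_i)$.

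(c)$\Rightarrow$(b). By Theorem \ref{real} it is enough to show that $D^b(\C)$ is semilocal when $\C$ is. We use induction on the number of non-zero cohomology objects of $X\in D^b(\C)$. If there is at most one, the claim is the hypothesis. Otherwise choose a truncation triangle
$$X'\to X\to X''\xrightarrow{m}X'[1],\qquad X'=\tau_{\le n}X,\quad X''=\tau_{>n}X,$$
with $X',X''\ne0$. Truncation gives a ring homomorphism $\End X\to\End X'\times\End X''$. By the axiom (TR3) and the uniqueness of truncated morphisms, its image is $\{(a',a'')\mid a'[1]m=ma''\}$. This ring is semilocal by induction and Lemma \ref{ring}. An element of the kernel factors through $X\to X''$ and also through $X'\to X$. So the kernel has square zero, and $\End X$ is semilocal.

The implication (b)$\Rightarrow$(a) is trivial. The same proof works for semiprimary rings. In that case $D^b(\C)$ is Krull--Schmidt, since its endomorphism rings are semiperfect and its idempotents split \cite{BS}.
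\end{proof}

\begin{cor}\label{KS}
The heart of a twin cotorsion pair on a Krull--Schmidt extriangulated category is equivalent to a torsion class in a semilocal abelian category.
\end{cor}

Example \ref{counter} shows that this does not follow from the heart being quasi-abelian and Krull--Schmidt.

\section{The case where $\mathcal B$ is a module category}

In this section algebras and modules are finite-dimensional over a field $k$, and $D=\Hom_k(-,k)$. The following construction is modelled on Happel's embedding of $\mod\Lambda$ into the stable category of the repetitive algebra \cite{H}.

\begin{thm}\label{algebra}
For each algebra $\Lambda$ there is an algebra $\Gamma$ such that every torsion class in $\mod\Lambda$ is equivalent to the heart of a twin cotorsion pair on $\mod\Gamma$.
\end{thm}

\begin{proof}
Grade the trivial extension $\Lambda\oplus D\Lambda$ by putting $D\Lambda$ in degree $1$. Let $\B$ be the category of graded modules concentrated in degrees $-2,-1,0,1$. Then $\B\simeq\mod\Gamma$, where $\Gamma$ is the $4\times4$ matrix algebra with $\Lambda$ on the diagonal and $D\Lambda$ on one adjacent diagonal. Let $\G^{\le0}$ and $\G^{\ge0}$ be the subcategories of modules concentrated in the indicated degrees. Their intersection is $\mod\Lambda$. Let $\I$ be the subcategory of injectives of $\B$.

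An indecomposable projective of $\B$ generated in degree $i\le0$ is injective, with socle in degree $i+1$. The other indecomposable projectives are concentrated in degree $1$, and the other indecomposable injectives in degree $-2$. Let $\W_+$ consist of the projectives generated in degrees $\ge0$; their socles lie in degree $1$. Let $\W_-$ consist of the injectives with socle in degrees $\le0$; they lie in $\G^{\le0}$ and are generated in negative degrees. Then $\add(\p\cup\I)=\add(\W_-\cup\W_+)$, and
\begin{equation}\label{van}
\Hom(\W_-,\G^{\ge0})=0,\qquad\Hom(\G^{\le0},\W_+)=0,\qquad\Ext^1(\I,\G^{\ge0})=0.
\end{equation}
For the last equality, note that a module which is zero in degree $-1$ is the direct sum of its part in degree $-2$ and its part in degrees $\ge0$.

\emph{The cotorsion pairs.} Let $(\E,\F)$ be a torsion pair in $\mod\Lambda$. The subcategory
$$\X=\{X\in\G^{\le0}\mid\Hom(X,\F)=0\}$$
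is closed under quotients and extensions, so it is part of a torsion pair $(\X,\Y)$ in $\B$. We have $\X\cap\G^{\ge0}=\E$. Also $\X$ contains the projectives generated in negative degrees, so $\Y\subseteq\G^{\ge0}$. Put
$$\T=\add(\Y\cup\I),\qquad\s=\{S\mid\Ext^1(S,\Y)=0\}.$$
Let $M\in\B$ have torsion part $X\in\X$. Extending an injective hull $X\to I$ to $M$ gives a short exact sequence
\begin{equation}\label{pre}
M\infl(M/X)\oplus I\defl I/X.
\end{equation}
Its middle term lies in $\T$. Its last term lies in $\s$, because $\Hom(X,\Y)=0=\Ext^1(I,\Y)$. The other approximation sequence comes from Salce's argument. Take $K\infl P\defl M$ with $P$ projective, and push it out along the inflation of a sequence $K\infl T\defl S$ of the form \eqref{pre}. This gives $T\infl S'\defl M$ with $S'\in\p*\s\subseteq\s$. So $(\s,\T)$ is a cotorsion pair.

Let $(\U,\V)$ be obtained in the same way from the torsion pair $(\mod\Lambda,0)$. Its class $\Y_0$ consists of the modules with socle in degree $1$. Since $\Y_0\subseteq\Y$, we have $\s\subseteq\U$.

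\emph{The subcategory $\W$.} For $M\in\G^{\ge0}$, the projective cover gives
\begin{equation}\label{proj}
V\infl W\defl M\quad\text{with }W\in\W_+,\ V\in\Y_0.
\end{equation}
A non-injective indecomposable object of $\W$ lies in $\Y\cap\U$, so its sequence \eqref{proj} splits. Conversely, $\I\subseteq\W$ by \eqref{van}, and $\W_+\subseteq\Y_0\cap\p\subseteq\W$. Hence $\W=\add(\W_-\cup\W_+)$.

\emph{The heart.} By \eqref{pre} and \eqref{proj}, $\E\subseteq\h$. Let $M\in\h$ be indecomposable and not in $\W$. Choose $V\infl W_-\oplus W_+\defl M$ with $V\in\V$ and $W_\pm\in\W_\pm$. After splitting off injective summands we may assume $V\in\Y_0$. Then $V\cap W_-=0$, so the injective module $W_-$ is a summand of $M$. Hence $W_-=0$ and $M\in\G^{\ge0}$.

Let $X$ be the torsion part of $M$. Since $M\in\B^-$ and $M/X\in\T$, the projection $\pi:M\to M/X$ factors through $\W$. By \eqref{van} it factors through a projective. So $\pi=\pi\varphi$ for an endomorphism $\varphi$ of $M$ which factors through a projective. As $M$ is indecomposable and not projective, $\varphi$ is nilpotent. Thus $\pi=0$ and $M\in\X\cap\G^{\ge0}=\E$.

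We have shown $\h=\add(\E\cup\W)$. By \eqref{van}, no non-zero morphism of $\E$ factors through $\W$. Hence $\uh\simeq\E$.
\end{proof}

\begin{cor}
Let $\E$ be a Hom-finite Krull--Schmidt $k$-category with finitely many indecomposables up to isomorphism. Then $\E$ is equivalent to the heart of a twin cotorsion pair on $\mod\Gamma$, for some algebra $\Gamma$, if and only if it is quasi-abelian.
\end{cor}

\begin{proof}
Necessity is Corollary \ref{special}(a). For sufficiency we show that a quasi-abelian $\E$ is a torsion-free class in some $\mod\Lambda$. Applying this to $\E^{\rm op}$ and using $D$ then reduces the claim to Theorem \ref{algebra}.

The kernel--cokernel pairs make $\E$ an exact category. The Gabriel--Quillen embedding $y$ is the Yoneda embedding followed by the quotient of $\Mod\E$ by a localising subcategory. It is exact and fully faithful, and its image is closed under extensions \cite[\S4 and Appendix A]{Bu}. Here $\Mod\E\simeq\Mod A$ is the category of all modules over the endomorphism algebra $A$ of an additive generator. Since $A$ is finite-dimensional, the quotient functor is $N\mapsto Ne$ for an idempotent $e$.

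So $y$ identifies $\E$ with $\add(Ae)\subseteq\mod\Lambda$, where $\Lambda=eAe$. It preserves kernels, and its image contains the projectives. Hence any submodule of $yX$ is the image of $yf$ for some $f:P\to X$ in $\E$. Applying $y$ to the kernel--cokernel pair $\ker f\to P\to\operatorname{coim}f$ shows that this submodule is isomorphic to $y(\operatorname{coim}f)$. Thus $y\E$ is closed under submodules and extensions, as required.
\end{proof}

\section{Localisation on an integral heart}

For a category $\E$, write $\E_R$ for its Gabriel--Zisman localisation at the class $R$ of regular morphisms. The following lemma is essentially due to Rump \cite[\S4]{R}; we include the short proof.

\begin{lem}\label{loc}
Let $(\E,\F)$ be a torsion pair in an abelian category $\C$.
\begin{itemize}
\item[(a)] If $\F$ is closed under quotients, then $\E$ is integral and $\E_R$ is equivalent to the Serre quotient $\C/\F$.
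\item[(b)] If $\E$ is integral and each object of $\C$ embeds in an object of $\E$, then $\F$ is closed under quotients.
\end{itemize}
\end{lem}

\begin{proof}
Push-outs in $\E$ are formed in $\C$, and a morphism is monic in $\E$ if and only if its kernel in $\C$ lies in $\F$.

(a) The kernel of a push-out of $f$ is a quotient of $\ker f$. So monomorphisms of $\E$ are stable under push-out, and $\E$ is integral. The category $\C/\F$ is the localisation of $\C$ at the class $\Sigma$ of morphisms with kernel and cokernel in $\F$. The morphisms of $\E$ in $\Sigma$ are exactly the regular ones. Each $tC\to C$ lies in $\Sigma$, so $t(\Sigma)\subseteq R$. Hence the inclusion and $t$ induce quasi-inverse equivalences.

(b) Let $K'\subseteq K\subseteq X$ with $K\in\F$ and $X\in\E$. Then $X/K'\to X/K$ is a push-out of the monomorphism $X\to X/K$ of $\E$. So $K/K'\in\F$.
\end{proof}

We return to the notation of Section 3. Let $\A_0\subseteq\A$ consist of the subobjects of the objects $GX$ with $X\in\h$, and put $\F_0=\F\cap\A_0$. If $\B$ has enough projectives, $\Omega\s$ consists of the first terms of conflations $\Omega S\infl P\defl S$ with $P\in\p$.

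\begin{thm}\label{local}
\begin{itemize}
\item[(a)] $\uh$ is integral if and only if $\F_0$ is closed under quotients in $\A$. In this case $\uh_R\simeq\A_0/\F_0$.
\item[(b)] If $\U\subseteq\add(\s*\T)$, then $\uh$ is integral and $\uh_R$ is equivalent to the heart of $(\s,\T)$.
\item[(c)] If $\U\subseteq\T$ and $\B$ has enough projectives, then $\uh_R\simeq\mod(\s/\p)\simeq\mod(\Omega\s/\p)$.
\end{itemize}
\end{thm}

\begin{proof}
(a) The subcategory $\A_0$ is closed under finite sums, subobjects and quotients. So it is abelian, with torsion pair $(\E,\F_0)$, and Lemma \ref{loc} applies.

(b) Let $\A'\subseteq\M'\subseteq\Mod\s$ be the categories of Section 3 for the pair $(\s,\T)$ taken twice. By Corollary \ref{special}(b), $\A'$ is equivalent to the heart of $(\s,\T)$. Every conflation in $\s$ is a cover for both twin cotorsion pairs. Together with the argument for \eqref{trace}, this shows that the restriction $\rho:\Mod\U\to\Mod\s$ sends $\M$ to $\M'$ and $\A$ to $\A'$.

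We claim that $\rho$ preserves effaceable functors. Let $U''\infl U'\overset{p}{\defl}S$ be a cover of class $\eta$. By assumption there are a conflation $S_0\overset{s}{\infl}Z\defl T$ and morphisms $\iota:U''\to Z$ and $\pi:Z\to U''$ with $\pi\iota=1$. As $\EE(S,T)=0$, we have $\iota_*\eta=s_*\eta_0$ for some $\eta_0\in\EE(S,S_0)$. Thus $\eta=(\pi s)_*\eta_0$. A conflation $S_0\infl S_1\overset{p_0}{\defl}S$ of class $\eta_0$ lies in $\s$ and satisfies $p_0^*\eta=0$. So $p_0$ factors through $p$, which proves the claim.

It follows that $\rho:\A\to\A'$ preserves epimorphisms as well as kernels, so it is exact. Its kernel is $\F$. By Lemma \ref{loc}(a), $\uh$ is integral and $\uh_R\simeq\A/\F$.

Let $\lambda:\Mod\s\to\Mod\U$ be the left adjoint of $\rho$. It is right exact, preserves representable functors and has invertible unit. By Lemma \ref{M} it sends $\M'$ to $\M$. So $a\lambda:\A'\to\A$ is left adjoint to $\rho$. By the claim, the unit $F\cong\rho\lambda F\to\rho a\lambda F$ is a weak isomorphism between objects of $\A'$, and hence is invertible. Then $\rho$ inverts the counit, whose kernel and cokernel therefore lie in $\F$. Thus $\rho$ induces $\A/\F\simeq\A'$.

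(c) Apply (b), and then Corollary \ref{special}(b),(d) to $(\s,\T)$ taken twice. Since $\p\subseteq\U\subseteq\T$, we have $\EE(\s,\p)=0$. Proposition \ref{basic}(a) and its dual then give
$$\Hom_{\B/\p}(S,S')\cong\EE(S,\Omega S')\cong\Hom_{\B/\p}(\Omega S,\Omega S'),$$
so $\Omega:\s/\p\to\Omega\s/\p$ is an equivalence.
\end{proof}

Dually, if $\T\subseteq\add(\U*\V)$, then $\uh_R$ is equivalent to the heart of $(\U,\V)$.

\section{Examples}

\begin{exm}\label{counter}
We construct a Hom-finite, Krull--Schmidt, integral and quasi-abelian category which is not a heart on any Krull--Schmidt extriangulated category.

Let $L$ be a $k$-vector space of countably infinite dimension. Let $\C$ be the abelian category of triples $(V,Q,\varphi)$, where $V$ is a finite-dimensional space, $Q$ is a space of at most countable dimension, and $\varphi:V\otimes_kL\to Q$ is linear. The triples with $\varphi$ surjective form a torsion class $\E$, whose torsion-free class is given by $V=0$. So $\E$ is quasi-abelian, and it is integral by Lemma \ref{loc}(a). A morphism of $\E$ is determined by its action on $V$. Hence $\E$ is Hom-finite, and it is Krull--Schmidt because idempotents split.

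For a subspace $N\subseteq L$, let $E_N=(k,L/N,L\to L/N)\in\E$. If $N=N_1\oplus N_2$, the canonical maps give a kernel--cokernel pair
\begin{equation}\label{square}
E_0\to E_{N_1}\oplus E_{N_2}\to E_N
\end{equation}
in $\E$, the second map being the difference of the two projections.

Suppose that $\E$ is identified with a torsion class in any abelian category $\C'$. Then $E_0\to E_N$ is epic in $\C'$. Let $K_N\subseteq E_0$ be its kernel there. If $N\ne0$, this epimorphism is not invertible, so $K_N\ne0$. The sequence \eqref{square} is short exact in $\C'$, which gives $K_{N_1}\cap K_{N_2}=0$ and $K_{N_1}+K_{N_2}=K_N$. Therefore $K_L$ is a direct sum of $n$ non-zero objects for every $n$.

In a semilocal ring, the size of a family of non-zero orthogonal idempotents is bounded. So $\End K_L$ is not semilocal, and the assertion follows from Corollary \ref{KS}. By Theorem \ref{real}, $\E$ is nevertheless a heart on a Frobenius category.
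\end{exm}

\begin{exm}
Theorem \ref{algebra} does not require the torsion class to be functorially finite. For instance, the category of preinjective modules over the Kronecker algebra is the heart of a twin cotorsion pair on the module category of a finite-dimensional algebra.
\end{exm}

\begin{exm}
Let $e$ be a non-zero idempotent of a finite-dimensional algebra $\Lambda$. Take $\C=\mod\Lambda$ and $\Q=\add(e\Lambda)$ in Proposition \ref{fac}. Then $\U\subsetneq\T$, since $\Lambda[2]$ lies in $\T$ but not in $\U$. So the hypothesis $\T=\U$ of \cite[\S9]{L} fails. The heart is $\Fac(e\Lambda)$, and Theorem \ref{local}(c) gives $\uh_R\simeq\mod e\Lambda e$.
\end{exm}

\end{document}
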